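\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\impl}{\mathbf{implicitise}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\id}{\mathrm{id}}
\renewcommand{\phi}{\varphi}
\renewcommand{\Vec}{\mathbf{Vec}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{Implicitisation in polynomial functors by a single elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blatter, Draisma and Ventura showed that finitely many equations for the
image closure of a morphism into a polynomial functor can be found by an
algorithm. Their algorithm tries larger and larger vector spaces, and most
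of their work goes into recognising when it may stop. We give a short proof
of their theorem in which no search is needed: an explicit formula, which
does not involve the morphism, gives a dimension in which one sees enough
equations. The proof is a dimension count on finite-dimensional varieties.
It works over any infinite field and does not use the Noetherianity of
polynomial functors.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Implicitisation}
To implicitise a polynomial map between affine spaces is to find equations
for the closure of its image. For one map, this is done by elimination
\cite[Chapter 3]{CLS15}. Many maps of interest, however, come in a family
indexed by a vector space $V$, and then one wants finitely many equations
that serve for all $V$.

\subsection{Implicitisation in polynomial functors}
Let $A,B$ be finite-dimensional affine varieties over a field $K$, let $P,Q$
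be polynomial functors, and let $\alpha:A\times P\to B\times Q$ be a
morphism; the definitions are in Section~\ref{sec:Prelim}. Write
$X(V):=\ol{\im(\alpha_V)}$. A linear map $V\to U$ induces a map
$X(V)\to X(U)$, so equations for $X(U)$ pull back to equations for $X(V)$.
By Draisma's Noetherianity theorem \cite{Dra19}, for a suitable $U$ these
pull-backs define every $X(V)$ as a set. The problem is to find such a $U$.

\begin{ex}\label{ex:Cubics}
Let $A,B$ be points, $P(V)=(S^2V\oplus V)^k$ and $Q(V)=S^3V$, and let
$\alpha_V$ send $k$ pairs $(q_i,v_i)$ to $\sum_i q_iv_i$. Then $X(V)$ is the
variety of cubics of q-rank at most $k$ from \cite{DES17}.
\end{ex}

\subsection{Main result}
Blatter, Draisma and Ventura \cite{BDV24} proved that $U$ can be computed
when $K$ is a computable field of characteristic zero with a factorisation
algorithm. We prove their Main Theorem in the following stronger form.

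\begin{thm}[Main Theorem; see Theorem~\ref{thm:impl} for details]
Let $K$ be infinite, let $P,Q$ have degree at most $d$, and let
\[ N\geq\bigl(\dim A+\dim P(K^d)+3\bigr)^{2\cdot d!}. \]
Then the equations for $\ol{\im(\alpha_{K^N})}$ pull back to set-theoretic
defining equations for $\ol{\im(\alpha_V)}$ for all $V$. If $K$ is
computable, then an algorithm $\impl$ finds such equations by one
elimination.
\end{thm}

\subsection{Structure of the proof}
The idea is that a variety which needs a new equation in high dimension has
to be large. Suppose that $X(K^n)$ is irreducible of dimension $\delta(n)$
for each $n$, and that a point $q$ over $K^{m+1}$ lies outside $X$ although
all its projections to $K^m$ lie in $X$. From a normal cone we obtain a
variety $W$ of dimension greater than $\delta(m+1)$ whose general projection
to $K^m$ has dimension at most $\delta(m)$. Linear algebra, applied to a
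tangent space of $W$, shows that this is impossible once $m$ reaches a number
computed from $\delta$ and $d$.

We do not know the function $\delta$ of an image closure in advance. But $X$
is a linear section of the image closure of a generically injective
morphism, and for that one $\delta$ is simply the dimension of the domain.

\subsection{Earlier work}
The stopping criterion in \cite{BDV24} has two parts. First, the equations
found so far are converted into a parameterisation, by an effective version
of the unirationality theorem of \cite{BDES23a}. Second, one searches for
curves certifying that this parameterisation lands in $X$. That step rests on
the limit theorem of \cite{BDES23b}, on systems of variables in Schur
functors, and on Greenberg's approximation theorem. Termination also needs
\cite{Dra19}. The underlying geometry is developed further in \cite{BDES26},
again on the basis of \cite{Dra19,BDES23b}. We know of no other proof of the
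theorem, and we use none of these results. In particular, we neither need nor
reprove the parameterisation algorithm, which is a separate result of
\cite{BDV24}.

Several of our ideas have classical sources. Lemma~\ref{lm:Linear} is a crude
analogue, for arbitrary polynomial functors, of Green's hyperplane
restriction theorem \cite{Gre89}, and the threshold in it is modelled on
Gotzmann's regularity bound \cite{Got78}. The construction in
\S\ref{ssec:Cone} is deformation to the normal cone \cite[Chapter 5]{Ful98}.
Blow-ups and dimension functions also appear, in a different argument, in
\cite{BDES23b}.

Explicit values of $N$ were known in special cases; see the introduction of
\cite{FGOV25}. That paper proves that $N=14$ suffices for complex cubics of
q-rank at most $2$, which is much better than our general bound. Results that
detect ranks on small restrictions, up to a loss in the rank, can be found in
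\cite{BC22,Kar22}.

\subsection{Organisation of the paper}
Section~\ref{sec:Prelim} fixes notation and defines the threshold.
Section~\ref{sec:Impl} presents $\impl$ and derives the Main Theorem from
Proposition~\ref{prop:Persist}, which is proved in Section~\ref{sec:Persist}.

\section{Preliminaries}\label{sec:Prelim}

\subsection{The ground field}\label{ssec:Field}
Throughout, $K$ is an infinite field, $\Vec$ is the category of
finite-dimensional $K$-vector spaces, and $\NN=\{0,1,2,\ldots\}$. Points of
varieties have coordinates in an algebraic closure $\ol K$, and irreducible
means irreducible over $\ol K$. We use that $\Hom_K(V,U)$ is Zariski dense in
$\ol K\otimes\Hom_K(V,U)$. Hence a polynomial identity that holds for all
$K$-linear maps also holds for all $\ol K$-linear maps. In particular, the
functors and morphisms defined below extend to $\ol K$.

\subsection{Finite-dimensional varieties}
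We need three textbook facts about an irreducible variety $Z$ over $\ol K$;
see \cite[Chapters 1 and 2]{Sha13}.
\begin{enumerate}
\item[(D1)] Every irreducible component of the zero set of a nonzero regular
function on $Z$ has dimension $\dim Z-1$.
\item[(D2)] The nonempty fibres of a dominant morphism $Z\to Y$ have
dimension at least $\dim Z-\dim Y$, with equality over a dense open subset of
$Y$.
\item[(D3)] The smooth points, at which the tangent space has dimension
$\dim Z$, form a dense open subset of $Z$.
\end{enumerate}

\subsection{Polynomial functors}
A {\em polynomial functor of degree at most $d$} is a functor
$F:\Vec\to\Vec$ for which the entries of $F(\phi)$ are polynomials of degree
at most $d$ in the entries of $\phi\in\Hom(V,U)$. We abbreviate $F(\phi)x$ to
$\phi x$; this expression is linear in $x$. A fixed vector space is regarded
as a functor of degree $0$, on which every $\phi$ acts as the identity.

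The {\em derivative} of $F$ is the functor
\[ F'(V):=\ker\bigl(F(V\oplus K)\to F(V)\bigr), \]
where the map is induced by the projection, and $F'(\psi)$ is the restriction
of $F(\psi\oplus\id_K)$. The projection has a section, so
\begin{equation}\label{eq:Dim}
\dim F'(K^n)=\dim F(K^{n+1})-\dim F(K^n).
\end{equation}

\begin{lm}\label{lm:Derivative}
Let $F$ have degree at most $d$. If $d=0$, then every $F(\phi)$ is an
isomorphism. If $d\geq1$, then $F'$ has degree at most $d-1$.
\end{lm}

\begin{proof}
If $d=0$, then $F(\psi)F(\phi)=F(\psi\phi)=F(\id)$ for any $\psi$ in the
direction opposite to $\phi$, and likewise $F(\phi)F(\psi)=F(\id)$. Let
$d\geq1$ and $x\in F'(V)$. Then $F(\psi\oplus t\,\id_K)x$ is a polynomial of
degree at most $d$ in $(\psi,t)$. It vanishes at $t=0$, because $\psi\oplus0$
factors through the projection $V\oplus K\to V$. So it is divisible by $t$,
and its value at $t=1$ has degree at most $d-1$ in $\psi$.
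\end{proof}

\subsection{Closed subsets and morphisms}
A {\em closed subset} $X$ of $F$ consists of a closed subvariety $X(V)$ of
$F(V)$ for each $V$, such that $\phi X(V)\subseteq X(U)$ for all
$\phi\in\Hom(V,U)$. For instance, if $A$ is a closed subvariety of $K^a$,
then $A\times P$ is a closed subset of $K^a\oplus P$. A {\em morphism}
$\alpha$ between closed subsets is a family of morphisms of varieties
$\alpha_V$, defined over $K$, with $\phi\,\alpha_V(z)=\alpha_U(\phi z)$ for
all $\phi\in\Hom(V,U)$ and all $z$. Its {\em image closure}
$V\mapsto\ol{\im(\alpha_V)}$ is again a closed subset.

\begin{de}
A closed subset $X$ of $F$ is {\em determined in dimension $N$} if, for all
$V\in\Vec$,
\[ X(V)=\{x\in F(V)\mid \phi x\in X(K^N)\text{ for all }
\phi\in\Hom(V,K^N)\}. \]
\end{de}

The inclusion $\subseteq$ always holds. By \S\ref{ssec:Field}, it makes no
difference whether $\phi$ has entries in $K$ or in $\ol K$.

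\subsection{The threshold}
For a function $\delta:\NN\to\NN$, put
$\Delta\delta(n):=\delta(n+1)-\delta(n)$. Call $\delta$ {\em admissible} if
$\Delta^i\delta$ is nonnegative for all $i\geq0$; then $\Delta\delta$ is
admissible as well. By \eqref{eq:Dim} and Lemma~\ref{lm:Derivative}, if $F$
has degree at most $d$ and $c\in\NN$, then $\delta(n)=c+\dim F(K^n)$ is
admissible and $\Delta^{d+1}\delta=0$.

\begin{de}
For admissible $\delta$, set $N_0(\delta):=0$ and, for $d\geq1$,
\[ N_d(\delta):=M+\delta(M)+1,\quad\text{where }M:=N_{d-1}(\Delta\delta). \]
\end{de}

The next estimate only serves to put our bound in closed form.

\begin{lm}\label{lm:Estimate}
If $\delta$ is admissible and $\Delta^{d+1}\delta=0$, then
$N_d(\delta)<(\delta(d)+2)^{2\cdot d!}$.
\end{lm}

\begin{proof}
Put $r:=\delta(d)$. By Newton's formula,
$\delta(n)=\sum_{i=0}^dc_i\binom ni$ with $c_i=\Delta^i\delta(0)\geq0$, and
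taking $n=d$ gives $c_i\leq r$. Hence $\Delta^{d-k}\delta(n)\leq r(n+1)^k$
for $0\leq k\leq d$. The numbers $u_k:=N_k(\Delta^{d-k}\delta)+1$ therefore
satisfy $u_0=1$ and
\[ u_k\leq u_{k-1}+ru_{k-1}^k+1\leq(r+2)u_{k-1}^k\qquad(1\leq k\leq d). \]
It follows that $u_d\leq(r+2)^e$ with $e=d!\sum_{i=1}^d1/i!\leq2\cdot d!$.
\end{proof}

\subsection{Computer representations}\label{ssec:Input}
For algorithmic statements we assume that $K$ is computable. Varieties
$A\subseteq K^a$ and $B\subseteq K^b$ are given by equations. A polynomial
functor $P$ is given by a degree bound and by data from which the matrices
$P(\phi)$ can be computed, such as a list of Schur functors. As in
\cite{BDV24}, a morphism $\alpha:A\times P\to B\times Q$ is given by
polynomials representing $\alpha_{K^d}$, where $d$ bounds the degrees of $P$
and $Q$.

From this one obtains $\alpha_{K^n}$ for any $n$, as follows. For
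$I\subseteq\{1,\ldots,n\}$ with $|I|\leq d$, factor the diagonal $0/1$ matrix
$e_I$ with support $I$ as $\iota_I\rho_I$, where $\rho_I:K^n\to K^d$ and
$\iota_I:K^d\to K^n$. Then
\begin{equation}\label{eq:Interpolate}
\alpha_{K^n}(z)=\sum_{|J|\leq d}\ \sum_{I\subseteq J}(-1)^{|J\setminus I|}\,
\iota_I\,\alpha_{K^d}(\rho_Iz).
\end{equation}
Indeed, $\iota_I\alpha_{K^d}(\rho_Iz)=e_I\alpha_{K^n}(z)$ is the value, at
the indicator vector of $I$, of the polynomial
$t\mapsto\mathrm{diag}(t)\,\alpha_{K^n}(z)$ of degree at most $d$. For a
monomial in $t$, the inner alternating sum is $1$ if $J$ is its support and
$0$ otherwise. So the double sum is the value at $t=(1,\ldots,1)$.

\section{Implicitisation}\label{sec:Impl}

\subsection{The result}
In this section we establish the precise form of the Main Theorem. We use the
convention $\dim\emptyset=0$.

\begin{thm}\label{thm:impl}
Let $A\subseteq K^a$ and $B\subseteq K^b$ be affine varieties, let $P,Q$ be
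polynomial functors of degree at most $d$, and let
$\alpha:A\times P\to B\times Q$ be a morphism.
\begin{enumerate}
\item The image closure of $\alpha$ is determined in dimension $N$ for every
$N\geq(\dim A+\dim P(K^d)+3)^{2\cdot d!}$.
\item For computable $K$, there is an algorithm $\impl$ that computes from
these data a space $U\in\Vec$ and $f_1,\ldots,f_k\in K[B\times Q(U)]$ such
that, for all $V\in\Vec$,
\[ \ol{\im(\alpha_V)}=\{x\in B\times Q(V)\mid f_i(\phi x)=0
\text{ for all $i$ and all }\phi\in\Hom_K(V,U)\} \]
as sets of $\ol K$-points.
\end{enumerate}
\end{thm}

\subsection{The implicitisation algorithm}
The algorithm $\impl(A,P,B,Q,\alpha)$ has three steps.
\begin{enumerate}
\item Set $N:=(a+\dim P(K^d)+3)^{2\cdot d!}$ and $U:=K^N$.
\item Compute polynomials representing $\alpha_U$ from
\eqref{eq:Interpolate}.
\item Form the ideal generated by the equations of $A$ and the coordinates of
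$x-\alpha_U(z)$, where $x$ and $z$ are vectors of variables. Eliminate $z$ by
Buchberger's algorithm. Return $U$ and the resulting generators
$f_1,\ldots,f_k$.

{\em By the closure theorem \cite[Chapter 3]{CLS15}, the zero set of the
$f_i$ over $\ol K$ is $\ol{\im(\alpha_U)}$.}
\end{enumerate}

\subsection{Correctness of $\impl$}
The proof rests on the following proposition, which we prove in
Section~\ref{sec:Persist}.

\begin{prop}\label{prop:Persist}
Assume that $K=\ol K$. Let $X$ be a closed subset of a polynomial functor $F$
of degree at most $d$, let $\delta$ be admissible, and let
$N\geq N_d(\delta)$. If $X(K^n)$ is irreducible of dimension $\delta(n)$ for
all $n\geq N$, then $X$ is determined in dimension $N$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:impl}]
The algorithm clearly terminates. Since $a\geq\dim A$, its correctness
follows from part (1). To prove (1), we may assume that $K=\ol K$ by
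\S\ref{ssec:Field}. Let $X\subseteq K^b\oplus Q$ be the image closure of
$\alpha$.

Suppose first that $A$ is irreducible. Put
$F:=K\oplus(K^a\oplus P)\oplus(K^b\oplus Q)$, and let $Y\subseteq F$ be the
image closure of the morphism
\[ K\times(A\times P)\to F,\qquad(s,z)\mapsto(s,\,sz,\,\alpha(z)). \]
Here $sz$ is the ordinary scalar multiple in the vector space
$K^a\oplus P(V)$, so the map does commute with all $\phi$. It is injective
where $s\neq0$. Hence $Y(K^n)$ is irreducible of dimension
\begin{equation}\label{eq:delta}
\delta(n):=1+\dim A+\dim P(K^n).
\end{equation}
This function is admissible, and $N\geq N_d(\delta)$ by
Lemma~\ref{lm:Estimate}. By Proposition~\ref{prop:Persist}, $Y$ is determined
in dimension $N$. Furthermore,
\[ x\in X(V)\iff(0,0,x)\in Y(V). \]
For $\Rightarrow$, set $s=0$ and take closures; for $\Leftarrow$, project to
the last summand. As $\phi(0,0,x)=(0,0,\phi x)$, it follows that $X$ is
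determined in dimension $N$ as well.

In general, $X$ is the union of the image closures $X_i$ coming from the
irreducible components of $A$, and each $X_i$ is determined in dimension $N$.
Suppose that $\phi x\in X(K^N)$ for all $\phi\in\Hom(V,K^N)$. The finitely
many closed sets $\{\phi\mid\phi x\in X_i(K^N)\}$ cover the irreducible
variety $\Hom(V,K^N)$, so one of them is the whole space. For that $i$ we get
$x\in X_i(V)\subseteq X(V)$.
\end{proof}

\section{From dimensions to equations}\label{sec:Persist}

In this section $K$ is algebraically closed, $F$ is a polynomial functor of
degree at most $d$, and $\delta$ is admissible.

\subsection{An instructive example}

\begin{ex}
Let $\mathcal G$ be a closed subvariety of a Grassmannian of subspaces of
$K^k$. Let $X(K^n)$ be the set of $n\times k$ matrices whose row space lies
in some $E\in\mathcal G$. Suppose that an $(m+1)\times k$ matrix $q$ is not
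in $X$, but that $\phi q$ is in $X$ for every $\phi:K^{m+1}\to K^m$. Then the
row space $L$ of $q$ has dimension $m+1$, and each hyperplane of $L$ is of
the form $E\cap L$ with $E\in\mathcal G$. These hyperplanes form an
$m$-dimensional family, so $\dim\mathcal G\geq m$. Thus a new equation in
dimension $m+1$ can only be needed when $\mathcal G$ is large.
\end{ex}

In general there is no Grassmannian at our disposal, and a normal cone will
take its place.

\subsection{General projections}
For a linear subspace $T\subseteq F(V)$ and $j\in\NN$, set
\[ h_T(j):=\max\{\dim\phi T\mid\phi\in\Hom(V,K^j)\}. \]
By semicontinuity of matrix rank, the maximum is attained on a dense open set
of maps $\phi$. Note that $h_T(j)=\dim T$ when $V=K^j$.

\begin{lm}\label{lm:Linear}
If $m\geq N_d(\delta)$ and $h_T(m)\leq\delta(m)$, then
$h_T(m+1)\leq\delta(m+1)$.
\end{lm}

\begin{proof}
We use induction on $d$. For $d=0$, the function $h_T$ is constant by
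Lemma~\ref{lm:Derivative}, and $\delta$ is nondecreasing. Let $d\geq1$.

Write $\rho_j:K^{m+1}\to K^j$ for the projection onto the first $j$
coordinates. A general $\phi\in\Hom(V,K^{m+1})$ satisfies
$\dim\rho_j\phi T=h_T(j)$ for all $j\leq m+1$. Replacing $T$ by $\phi T$ does
not change these values of $h_T$. So we may assume that
\[ T\subseteq F(K^{m+1})\quad\text{and}\quad
\dim\rho_jT=h_T(j)\text{ for all }j\leq m+1. \]
Let $T':=T\cap F'(K^m)$ be the kernel of $F(\rho_m)$ on $T$. We compute
$h_{T'}$ in the functor $F'$. Then
\begin{equation}\label{eq:Top}
h_{T'}(m)=\dim T'=h_T(m+1)-h_T(m).
\end{equation}
We claim that
\begin{equation}\label{eq:Growth}
h_{T'}(j)\leq h_T(j+1)-h_T(j)\qquad\text{for all }j<m.
\end{equation}
Choose $\psi\in\Hom(K^m,K^j)$ with $\dim F'(\psi)T'=h_{T'}(j)$ and
$\dim\psi\rho_mT=h_T(j)$. Each of these conditions defines a nonempty open
set; the second holds for the coordinate projection. The space
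$S:=(\psi\oplus\id_K)T\subseteq F(K^{j+1})$ has dimension at most $h_T(j+1)$.
The projection $F(K^{j+1})\to F(K^j)$ maps $S$ onto $\psi\rho_mT$ and kills
its subspace $F'(\psi)T'$. This proves \eqref{eq:Growth}.

Now suppose that $h_T(m+1)>\delta(m+1)$. Then $h_{T'}(m)>\Delta\delta(m)$ by
\eqref{eq:Top}. Put $M:=N_{d-1}(\Delta\delta)$, so that
$m\geq M+\delta(M)+1$. By Lemma~\ref{lm:Derivative}, the induction hypothesis
applies to $F'$, $T'$ and $\Delta\delta$. It shows that an inequality
$h_{T'}(j)\leq\Delta\delta(j)$ with $M\leq j<m$ would persist up to $j=m$.
Hence $h_{T'}(j)\geq\Delta\delta(j)+1$ for all $M\leq j<m$. Summing
\eqref{eq:Growth} over these $j$ gives
\[ h_T(m)\geq\sum_{j=M}^{m-1}\bigl(\Delta\delta(j)+1\bigr)
=\delta(m)-\delta(M)+m-M>\delta(m), \]
a contradiction.
\end{proof}

\begin{cor}\label{cor:Project}
Let $m\geq N_d(\delta)$, and let $W\subseteq F(K^{m+1})$ be a closed
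subvariety with $\dim W>\delta(m+1)$. Then $\dim\ol{\pi W}>\delta(m)$ for all
$\pi$ in a dense open subset of $\Hom(K^{m+1},K^m)$.
\end{cor}

\begin{proof}
We may assume that $W$ is irreducible. Let $T\subseteq F(K^{m+1})$ be its
tangent space at a smooth point. Then $h_T(m+1)=\dim W>\delta(m+1)$, so
$h_T(m)>\delta(m)$ by Lemma~\ref{lm:Linear}. Thus $\dim\pi T>\delta(m)$ for
all $\pi$ in a dense open set. For such $\pi$, the differential of $F(\pi)|_W$
has rank greater than $\delta(m)$ at one smooth point of $W$, hence on a
dense open set of smooth points. By (D3), one of these maps to a smooth point
of $\ol{\pi W}$. Therefore $\dim\ol{\pi W}>\delta(m)$.
\end{proof}

\subsection{The normal cone}\label{ssec:Cone}

\begin{lm}\label{lm:Step}
Let $X$ and $N$ be as in Proposition~\ref{prop:Persist}, let $m\geq N$, and
let $q\in F(K^{m+1})$. If $\phi q\in X(K^m)$ for all
$\phi\in\Hom(K^{m+1},K^m)$, then $q\in X(K^{m+1})$.
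\end{lm}

\begin{proof}
For $n\in\{m,m+1\}$, put $H_n:=\Hom(K^{m+1},K^n)$, and let $D_n$ be the
closure in $K\times H_n\times F(K^n)$ of
\[ D_n^\circ:=\{(t,\phi,v)\mid t\neq0,\ \phi q+tv\in X(K^n)\}. \]
Set
\[ C_n:=\{(\phi,v)\mid(0,\phi,v)\in D_n\},\qquad
C_n(\phi):=\{v\mid(\phi,v)\in C_n\}. \]
These varieties have the following properties.
\begin{enumerate}
\item[(a)] {\em Every irreducible component of $C_n$ has dimension
$\dim H_n+\delta(n)$.} Indeed, $(t,\phi,v)\mapsto(t,\phi,\phi q+tv)$ is an
isomorphism from $D_n^\circ$ to $(K\setminus\{0\})\times H_n\times X(K^n)$.
So $D_n$ is irreducible of dimension $1+\dim H_n+\delta(n)$, and (D1) applies
to the function $t$.
\item[(b)] {\em $C_n(\phi)$ is nonempty if and only if $\phi q\in X(K^n)$.}
The closed condition $\phi q+tv\in X(K^n)$ holds on all of $D_n$, which gives
``only if''. Conversely, if $\phi q\in X(K^n)$, then
$(t,\phi,0)\in D_n^\circ$ for all $t\neq0$, so $0\in C_n(\phi)$.
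\item[(c)] {\em $\pi C_{m+1}(g)\subseteq C_m(\pi g)$ for all $g\in H_{m+1}$
and $\pi\in H_m$.} Indeed, $(t,g,v)\mapsto(t,\pi g,\pi v)$ maps
$D_{m+1}^\circ$ into $D_m^\circ$, and hence $D_{m+1}$ into $D_m$.
\end{enumerate}

Apply (a) and (D2) to the components of $C_m$ that dominate $H_m$, and avoid
the images of the others. This yields a dense open set
$\Omega\subseteq H_m$ with
\[ \dim C_m(\phi)\leq\delta(m)\quad\text{for all }\phi\in\Omega. \]
Fix $\phi_0\in\Omega$. Let $\iota:K^m\to K^{m+1}$ be the standard inclusion,
and put
\[ g:=\iota\phi_0\in H_{m+1},\qquad W:=C_{m+1}(g)\subseteq F(K^{m+1}). \]
By assumption $\phi_0q\in X(K^m)$. Hence $gq\in X(K^{m+1})$, and $W$ is
nonempty by (b). The set of $\pi\in H_m$ with $\pi g\in\Omega$ is open, and it
is nonempty because it contains any left inverse of $\iota$. For all $\pi$ in
this set, (c) gives
\begin{equation}\label{eq:Small}
\dim\ol{\pi W}\leq\dim C_m(\pi g)\leq\delta(m).
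\end{equation}

Suppose that $q\notin X(K^{m+1})$. By (b), the image of $C_{m+1}$ in
$H_{m+1}$ is the closed set $\{\phi\mid\phi q\in X(K^{m+1})\}$. This set does
not contain the identity, so its dimension is less than $\dim H_{m+1}$.
Applying (a) and (D2) to a component of $C_{m+1}$ that meets the fibre over
$g$, we obtain $\dim W>\delta(m+1)$. Since two dense open subsets of $H_m$
intersect, Corollary~\ref{cor:Project} now contradicts \eqref{eq:Small}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Persist}]
Let $x\in F(V)$ satisfy $\phi x\in X(K^N)$ for all $\phi\in\Hom(V,K^N)$. We
claim that $\phi x\in X(K^n)$ for all $n\geq N$ and all
$\phi\in\Hom(V,K^n)$. If this holds for $n=m$, and
$\phi\in\Hom(V,K^{m+1})$, then $q:=\phi x$ satisfies the hypothesis of
Lemma~\ref{lm:Step}. So the claim follows by induction. Finally, take
$n\geq\max(N,\dim V)$ and an injective $\phi:V\to K^n$ with left inverse
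$\psi$. Then $x=\psi(\phi x)\in X(V)$.
\end{proof}

\section{Conclusion}

Implicitisation in polynomial functors reduces to one classical elimination,
in a dimension that can be read off from $d$ and the size of the domain. For
fixed $d$, this dimension is polynomial in $\dim A+\dim P(K^d)$.

When $A$ is irreducible, the proof of Theorem~\ref{thm:impl} allows any
$N\geq N_d(\delta)$ with $\delta$ as in \eqref{eq:delta}, which is smaller
than the closed form. In Example~\ref{ex:Cubics} we have $d=3$ and
$\delta(n)=1+2kn+k\binom n2$, so that $\Delta\delta(n)=k(n+2)$ and
$\Delta^2\delta(n)=k$. The recursion gives $N_1(\Delta^2\delta)=k+1$, then
$M:=N_2(\Delta\delta)=k^2+4k+2$, and finally
\[ N_3(\delta)=k\binom M2+(2k+1)M+2. \]
Cubics of q-rank at most $k$ are therefore defined by equations in $O(k^5)$
variables. For $k=2$ the formula gives $254$, against the $14$ of
\cite{FGOV25}, so the bound is far from sharp and the algorithm remains a
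theoretical one. Our argument is set-theoretic, and it leaves open whether
the ideals of the varieties $\ol{\im(\alpha_V)}$ are generated by pull-backs
from a single space.

\end{document}
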